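\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Linear syzygies of ideals with few generators]{Inverse systems and\\ linear syzygies of ideals with few generators}
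\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least number of generators of an $\mm$-primary ideal in $n+1$ variables, generated in degree $d$ and with a resolution that is linear for $p$ steps, has order exactly $d^p$. For $n\le 2p+1$ it equals $2^{n-p}d^p/p!+O(d^{p-1})$. We also prove a lower bound conjectured by Yang for all such ideals, and in its stronger virtual form for $p=n-1$.
\end{abstract}

\maketitle

\section*{Introduction}

An ideal $I$ of $S=\C[x_0,\ldots,x_n]$, generated by forms of degree $d$, is \emph{linear for $p$ steps} if the first $p$ syzygy matrices in its minimal free resolution have linear entries. Suppose that $I$ is primary to $\mm=(x_0,\ldots,x_n)$. For $p=0$ it can have as few as $n+1$ generators, while for $p=n$ it must be all of $\mm^d$. It is natural to ask what happens in between: what is the least number $\mu(n,p,d)$ of generators of such an ideal, and how does it grow with $d$?

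These ideals were studied by Eisenbud, Huneke and Ulrich \cite{EHU} in connection with a conjecture on their powers, for which we refer to \cite{Yang2,Yang3}. They proved the sharp bound on the number of generators for $p=n-1$, where the extremal ideals are Gorenstein. Dao and Eisenbud \cite{DE} constructed monomial examples with few generators, modelled on the Sierpi\'nski triangle. Recently Yang \cite{Yang2} asked for sharp bounds for all $p$, and conjectured that the number of generators is at least
\begin{equation}\tag{$*$}\label{eq:N}
N(n,p,d)=\binom{d+p}{p}+(n-p)\binom{d+p-1}{p}.
\end{equation}
The conjecture is stated for the wider class of \emph{virtually} linear ideals, whose linear strand is only required to be exact on $\PP^n$, and it is proved in \cite{Yang2} for $p=1$ and for $d=2$. To our knowledge, for $1\le p\le n-2$ not even the order of growth of $\mu(n,p,d)$ was known. For instance, it was not known whether a linearly presented $\mm$-primary ideal in four variables can have $O(d)$ generators.

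In this paper we show that $\mu(n,p,d)$ has order $d^p$ for all $n$ and $p$. When at least half of the resolution is linear we also find the leading constant:
\[
\mu(n,p,d)=2^{\,n-p}\,\frac{d^p}{p!}+O(d^{p-1})\qquad\text{for } n\le 2p+1 .
\]

Our ideals are explicit. They are generated by the forms of degree $d$ killed by $n-p$ differential operators of order two, whose symbols cut out a smooth complete intersection. We obtain them as kernels of surjections from the truncation $\mm^d$ onto Artinian modules, which is the technique used in \cite{BFL18} to reduce the size of a linear presentation. Here the Artinian module must absorb all but $O(d^p)$ of the roughly $d^n/n!$ generators of $\mm^d$, and must do so without creating nonlinear syzygies. The graded pieces of its dual are pieces of the successive powers of the ideal of the complete intersection. This turns the Koszul complex computing the Betti numbers into a filtered de Rham complex, and the linearity of $p$ steps follows from the depth of the coordinate ring together with the Poincar\'e lemma. The matching lower bounds come from Boij--S\"oderberg theory \cite{BS,ES}. These are Theorems \ref{thm:A} and \ref{thm:B}; the second one proves the bound \eqref{eq:N} for every $\mm$-primary ideal that is linear for $p$ steps. Their consequences for $\mu(n,p,d)$ are collected in \S\ref{sec:closer}.

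In \S\ref{sec:virtual} we turn to virtually linear ideals, to which the proof of Theorem \ref{thm:B} does not apply. Using Macaulay's growth theorem for the sections of a syzygy bundle, we prove Yang's conjecture for $p=n-1$ and describe the case of equality. This completes the proof of the conjecture in at most four variables.

Two questions are not answered here. For $n>2p+1$ we determine the order of growth of $\mu(n,p,d)$ but not the constant, and the virtual form of Yang's conjecture remains open for $2\le p\le n-2$ and $d\ge3$. We compare our results with the earlier ones in \S\ref{sec:comparison}.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}

Fix integers $1\le p\le n$ and $d\ge2$, and set $q=n-p$. Throughout, $I\subset S$ is an ideal generated by a subspace $V\subset S_d$. We write $A=S/I$ and $\mu(I)=\dim V$. The ideal $I$ is \emph{linear for $p$ steps} if
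\[
\Tor_i^S(I,\C)_m=0\qquad\text{for } 0\le i\le p \text{ and } m\ne d+i .
\]
This vanishing is automatic for $m<d+i$. We denote by $\mu(n,p,d)$ the minimum of $\mu(I)$ over the $\mm$-primary ideals with this property. The terms of the linear strand of $I$ are given by the spaces $V_i=\Tor_i^S(I,\C)_{d+i}$, so that $V_0=V$.

We use two theorems of Eisenbud and Schreyer \cite[Theorems 0.2 and 0.4]{ES}, in the following form.
\begin{enumerate}[label=(ES\arabic*)]
\item\label{ES1} The Betti table of a nonzero graded Artinian quotient of $S$ is a convex combination of pure tables $\pi(e)$, where $e=(0=e_0<e_1<\cdots<e_{n+1})$ and the only nonzero entries of $\pi(e)$ are
\[
\pi(e)_{i,e_i}=\prod_{j\ne 0,i}\frac{e_j}{|e_j-e_i|}.
\]
\item\label{ES2} For any integers $z_1>\cdots>z_n$ there is a vector bundle $T$ on $\PP^n$ such that no $T(z_i)$ has any cohomology, and $h^0(T(t))=c\prod_i(t-z_i)$ for all $t>z_1$, with a constant $c>0$.
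\end{enumerate}
We also need a standard cohomology chase.

\begin{lem}\label{lem:chase}
Let $C_{n+1}\to\cdots\to C_1\to C_0\to0$ be an exact sequence of coherent sheaves on $\PP^n$ with $\HH^i(C_{i+1})=0$ for $1\le i\le n$. Then $\HH^0(C_1)\to\HH^0(C_0)$ is surjective.
\end{lem}

\begin{proof}
Set $Z_i=\ker(C_i\to C_{i-1})$. The sequences $0\to Z_{i+1}\to C_{i+1}\to Z_i\to0$ give injections $\HH^1(Z_1)\subset\HH^2(Z_2)\subset\cdots\subset\HH^{n+1}(Z_{n+1})=0$.
\end{proof}

Let $R=\C[u_0,\ldots,u_n]$ be the dual polynomial ring, on which $x_i$ acts as $\partial/\partial u_i$. This action identifies $R_t$ with $S_t^*$, and $A_t^*$ with the subspace $I_t^\perp\subset R_t$. The $S$-module $\bigoplus_tI_t^\perp$ is the \emph{inverse system} of $I$.

Choose quadrics $Q_1,\ldots,Q_q\in R$ defining a smooth complete intersection of dimension $p$ in $\operatorname{Proj}R$, and set
\[
\fa=(Q_1,\ldots,Q_q),\qquad B=R/\fa .
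\]
The ring $B$ is Cohen--Macaulay of dimension $p+1$. By convention $\fa^j=R$ for $j\le0$. Let $\Omega=(\Omega^\bullet,\dd)$ be the algebraic de Rham complex of $R$, and let $\Omega_B$ be that of $B$, with terms
\[
\Omega_B^i=\Omega^i/(\fa\,\Omega^i+\dd\fa\wedge\Omega^{i-1}).
\]
Both are graded by $\deg u_i=\deg\dd u_i=1$. To avoid confusion with this degree, we call the cohomological index the \emph{position}. If $\iota$ is contraction with the Euler derivation, then $\dd\iota+\iota\dd$ is multiplication by $m$ in degree $m$. Hence
\begin{equation}\label{eq:poincare}
\HH^i(\Omega)_m=\HH^i(\Omega_B)_m=0\qquad\text{for all } i \text{ and all } m>0 .
\end{equation}

The complex $\Omega$ has a decreasing filtration by the subcomplexes
\[
F^j:\qquad \fa^j\longrightarrow\fa^{j-1}\Omega^1\longrightarrow\fa^{j-2}\Omega^2\longrightarrow\cdots ,\qquad j\ge0,
\]
with $F^0=\Omega$. We set $\gr^k=F^k/F^{k+1}$. This is the filtration used by Feigin and Tsygan \cite{FT} to compute the cyclic homology of complete intersections. The next lemma is a form of the classical depth properties of differential forms on an isolated complete intersection singularity, see \cite{Greuel}. We include a proof.

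\begin{lem}\label{lem:gr}
In the notation above:
\begin{enumerate}[label={\roman*)}]
\item\label{gr1} $\HH^i(\gr^k)=0$ whenever $i<k$ and $i\le p$;
\item\label{gr2} for $1\le j\le p+2$, the projection from $\Omega/F^j$ to the truncated complex $\Omega_B^0\to\cdots\to\Omega_B^{j-1}$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\gr^k$ is zero in positions $i>k$. In position $i\le k$ its term is
\[
G^i=(\fa^{k-i}/\fa^{k-i+1})\otimes_R\Omega^i .
\]
Since the $Q_l$ form a regular sequence, $\bigoplus_j\fa^j/\fa^{j+1}$ is a polynomial ring $B[y_1,\ldots,y_q]$, where $y_l$ is the class of $Q_l$. So each $G^i$ is a free $B$-module. By the Leibniz rule, the differential of $\gr^k$ is the $B$-linear map
\[
y^\alpha\otimes\omega\longmapsto\sum_l\frac{\partial y^\alpha}{\partial y_l}\otimes\dd Q_l\wedge\omega .
\]

Let $\mathfrak p$ be a prime of $B$ other than the irrelevant ideal. By smoothness, $\dd Q_1,\ldots,\dd Q_q$ are part of a basis of $\Omega^1\otimes_RB_{\mathfrak p}$. Thus $\bigoplus_k(\gr^k)_{\mathfrak p}$ is the tensor product of the de Rham complex of $B_{\mathfrak p}[y_1,\ldots,y_q]$ over $B_{\mathfrak p}$ with the exterior algebra on the remaining basis elements. By the Poincar\'e lemma its cohomology is this exterior algebra, which lies in the terms with $i=k$. It follows that $\HH^i(\gr^k)$ has finite length for $i<k$.

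Suppose that \ref{gr1} fails for some $k$, and take the least $i$ for which it fails. Then $0\to G^0\to\cdots\to G^i$ is a free resolution of $P=\coker(G^{i-1}\to G^i)$. By the Auslander--Buchsbaum formula, $P$ has depth at least $p+1-i>0$. But $P$ contains the nonzero module of finite length $\HH^i(\gr^k)$, a contradiction. This proves \ref{gr1}.

For \ref{gr2}, filter the truncated complex by its subcomplexes of positions $\ge k$. The projection respects the filtrations, and on the $k$-th graded piece, for $0\le k\le j-1$, it is the natural map from $\gr^k$ to
\[
\HH^k(\gr^k)=\Omega^k/(\fa\,\Omega^k+\dd\fa\wedge\Omega^{k-1})=\Omega_B^k ,
\]
placed in position $k$. As $k\le p+1$, this map is a quasi-isomorphism by \ref{gr1}.
\end{proof}

\subsection{Main theorems}

We begin with the construction.

\begin{thm}\label{thm:A}
Let $\fa\subset R$ be the ideal of a smooth complete intersection of $q=n-p$ quadrics, and let $I\subset S$ be generated by $V=(\fa_d)^\perp\subset S_d$. Then $I$ is $\mm$-primary, and:
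\begin{enumerate}[label={\roman*)}]
\item\label{A1} $I$ is linear for $p$ steps;
\item\label{A2} $V_i^*\simeq(\Omega_B^i/\dd\Omega_B^{i-1})_{d+i}$ for $0\le i\le p$. In particular
\[
\mu(I)=\dim B_d=\sum_{j=0}^{\min(q,d)}\binom qj\binom{d-j+p}{p}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first compute the inverse system. We claim that
\begin{equation}\label{eq:inverse}
I_t^\perp=(\fa^{\,t-d+1})_t\qquad\text{for all } t .
\end{equation}
This is an instance of the duality between powers of linear forms and symbolic powers of \cite{EI}, and it can be checked directly. For $t\le d$ it holds by definition. Let $t>d$, and set $k=t-d\ge1$. Since $I_t=S_1I_{t-1}$, induction on $t$ shows that a form $g\in R_t$ lies in $I_t^\perp$ if and only if all its first partial derivatives lie in $\fa^k$. This certainly holds if $g\in\fa^{k+1}$. Conversely, if it holds, then $g\in\fa^k$ by Euler's formula, and the class of $g$ is an element of $\HH^0(\gr^k)$. This group is zero by Lemma \ref{lem:gr}, so $g\in\fa^{k+1}$. The claim is proved.

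The ideal $\fa^{t-d+1}$ has no nonzero element of degree $t$ when $2(t-d+1)>t$. Hence $A_t=0$ for $t\ge2d-1$, and $I$ is $\mm$-primary.

Fix $m\ge d$ and set $j=m-d+1$. The space $\Tor_i^S(A,\C)_m$ is the $i$-th homology of the Koszul complex with terms $\bigwedge^iS_1\otimes A_{m-i}$. Identify $(\bigwedge^iS_1\otimes S_{m-i})^*$ with $(\Omega^i)_m$, so that the transpose of the Koszul differential is the exterior derivative. By \eqref{eq:inverse},
\[
\big(\textstyle\bigwedge^iS_1\otimes A_{m-i}\big)^*=(\fa^{\,j-i}\,\Omega^i)_m .
\]
The dual of the Koszul complex is therefore the degree $m$ part of $F^j$. Using \eqref{eq:poincare} and the exact sequence $0\to F^j\to\Omega\to\Omega/F^j\to0$, we obtain
\begin{equation}\label{eq:tor}
\Tor_i^S(I,\C)_m^*\simeq\Tor_{i+1}^S(A,\C)_m^*\simeq\HH^{i+1}(F^j)_m\simeq\HH^i(\Omega/F^j)_m .
\end{equation}

Let us prove \ref{A1}. Take $0\le i\le p$ and $m>d+i$, so that $j\ge i+2$. The complex $F^{i+2}/F^j$ has a finite filtration with quotients $\gr^k$, where $k\ge i+2$. By Lemma \ref{lem:gr}, item \ref{gr1}, it has no cohomology in position $i$. So the natural map
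\[
\HH^i(\Omega/F^j)\longrightarrow\HH^i(\Omega/F^{i+2})
\]
is injective. By Lemma \ref{lem:gr}, item \ref{gr2}, its target is the $i$-th cohomology of $\Omega_B^0\to\cdots\to\Omega_B^{i+1}$, that is, $\HH^i(\Omega_B)$. This vanishes in degree $m$ by \eqref{eq:poincare}. Now \eqref{eq:tor} gives $\Tor_i^S(I,\C)_m=0$, as required.

For \ref{A2}, take $m=d+i$, so that $j=i+1$. Then \eqref{eq:tor} and Lemma \ref{lem:gr}, item \ref{gr2}, identify $V_i^*$ with the degree $d+i$ part of the last cohomology of $\Omega_B^0\to\cdots\to\Omega_B^i$. Finally, $B$ has Hilbert series $(1+z)^q/(1-z)^{p+1}$, which gives the formula for $\dim B_d$.
\end{proof}

\begin{ex}\label{ex:diagonal}
Take distinct $\lambda_0,\ldots,\lambda_n\in\C$, and set $Q_l=\sum_i\lambda_i^{l-1}u_i^2$ for $1\le l\le q$. By the Vandermonde determinant, a nonzero common zero of the $Q_l$ has at least $q+1$ nonzero coordinates, and at such a point the Jacobian matrix has rank $q$. So these quadrics define a smooth complete intersection. In this case $V$ is the space of forms $f\in S_d$ satisfying
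\[
\sum_{i=0}^n\lambda_i^{\,l}\,\frac{\partial^2f}{\partial x_i^2}=0\qquad\text{for } l=0,\ldots,q-1 .
\]
For $q=1$ these are the harmonic forms, and we recover the classical Gorenstein ideal annihilating $Q_1^{\,d-1}$.
\end{ex}

Our second result shows that the ideals of Theorem \ref{thm:A} are close to the smallest possible.

\begin{thm}\label{thm:B}
Let $I\subset S$ be an $\mm$-primary ideal, generated in degree $d$ and linear for $p$ steps. Then:
\begin{enumerate}[label={\roman*)}]
\item\label{B1} $\mu(I)\ge N(n,p,d)$;
\item\label{B2} if moreover $n\le2p+1$, then
\[
\mu(I)\ge\binom{d+p}{p}\prod_{l=0}^{q-1}\frac{2d+p+l}{d+p+l}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $C_{p+1}\to\cdots\to C_1\to C_0=S$ be the beginning of the minimal free resolution of $A$, with differential $\partial$. For $1\le i\le p+1$ the module $C_i$ is generated in degree $d+i-1$.

To prove \ref{B1}, we extend this complex to a longer one in which each term is generated in a single degree. Let $f$ run through a basis of $V$. Since $f$ annihilates $A$, there are maps $h^f:C_i\to C_{i+1}$ of degree $d$, for $0\le i\le p$, such that
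\begin{equation}\label{eq:homotopy}
\partial h^f+h^f\partial=f\cdot\mathrm{id}
\end{equation}
on $C_0,\ldots,C_p$. Suppose that the complex has been constructed up to $C_i$, for some $i\ge p+1$, and that \eqref{eq:homotopy} holds up to $C_{i-1}$. Set $C_{i+1}=V\otimes C_i$, where $V$ has degree $d$, and define
\[
\partial(f\otimes c)=fc-h^f\partial c,\qquad h^f(c)=f\otimes c\qquad(c\in C_i).
\]
By \eqref{eq:homotopy} on $C_{i-1}$ we have $\partial h^f\partial c=f\,\partial c$, so $\partial^2=0$ on $C_{i+1}$. Also, \eqref{eq:homotopy} holds on $C_i$ by construction. We continue up to $C_{n+1}$. The module $C_{p+1+l}$ is then generated in degree $(l+1)d+p$, for $0\le l\le q$.

By \eqref{eq:homotopy}, the homology in positions $0,\ldots,n$ is annihilated by $I$. Hence the sequence of sheaves $\tilde C_{n+1}\to\cdots\to\tilde C_0\to0$ is exact. Let $T$ be the bundle given by \ref{ES2} for
\[
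(z_1,\ldots,z_n)=(-1,\ldots,-p,\,-d-p,\,-2d-p,\ldots,-qd-p).
\]
For $1\le i\le n$, the bundle $\tilde C_{i+1}\otimes T(d)$ is a sum of copies of $T(z_i)$, so it has no cohomology. By Lemma \ref{lem:chase} the map $V\otimes\HH^0(T)\to\HH^0(T(d))$ is surjective. Therefore
\[
\mu(I)\ge\frac{h^0(T(d))}{h^0(T)}=\prod_{i=1}^p\frac{d+i}{i}\;\prod_{l=1}^q\frac{(l+1)d+p}{ld+p}=\binom{d+p}{p}\Big(1+\frac{qd}{d+p}\Big)=N(n,p,d).
\]

Let us now prove \ref{B2}. We first recall why $A_{2d-1}=0$ when $n\le 2p+1$; this is a case of the regularity bounds of \cite{EHU,Yang1}. Let $L$ be the complex $\tilde C_{p+1}\to\cdots\to\tilde C_0$. It is a complex of vector bundles, exact in positions $\le p$, so locally it is the sum of a split exact complex and a free module in position $p+1$. Hence $L\otimes L$ is exact in positions $\le2p+1$, and in particular in positions $\le n$. All its terms are sums of line bundles, and those in position $n+1$ have the form $\OO_{\PP^n}(-a)$ with $a\le2d+n-1$. So Lemma \ref{lem:chase} applies to $(L\otimes L)(2d-1)$, and gives $I_{2d-1}=S_{2d-1}$.

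By the Koszul complex, it follows that $\Tor_i^S(A,\C)_m=0$ for $m>2d-2+i$. Thus every pure table $\pi(e)$ occurring in a decomposition \ref{ES1} of the Betti table of $A$ satisfies
\[
e_i=d+i-1\quad(1\le i\le p+1),\qquad e_{p+2+l}\le2d+p+l\quad(0\le l\le q-1).
\]
Since $x/(x-d)$ is decreasing for $x>d$, each of these tables has
\[
\pi(e)_{1,d}=\prod_{j=2}^{n+1}\frac{e_j}{e_j-d}\ge\binom{d+p}{p}\prod_{l=0}^{q-1}\frac{2d+p+l}{d+p+l}.
\]
The number $\mu(I)$ is a convex combination of the numbers $\pi(e)_{1,d}$, so it satisfies the same inequality.
\end{proof}

\begin{rem}
The first step of the extension in the proof of item \ref{B1} recovers Yang's theorem that the kernel of $\tilde C_{p+1}\to\tilde C_p$ becomes globally generated after a twist by $2d+p$, see \cite{Yang2}. Combining a regularity bound with \ref{ES1} to bound Betti numbers from below, as in item \ref{B2}, is the method of Erman \cite{Erman}.
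\end{rem}

\section{A closer look at the numbers $\mu(n,p,d)$}\label{sec:closer}

We now put the two theorems together.

\begin{cor}\label{cor:main}
Fix $1\le p\le n$. For every $d\ge2$,
\[
(n-p+1)\binom{d+p-1}{p}\le\mu(n,p,d)\le2^{\,n-p}\binom{d+p}{p},
\]
so $\mu(n,p,d)$ has order $d^p$. If $n\le2p+1$, then as $d\to\infty$,
\[
\mu(n,p,d)=2^{\,n-p}\,\frac{d^p}{p!}+O(d^{p-1}).
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{thm:A} and Example \ref{ex:diagonal}, and the lower bound from Theorem \ref{thm:B}, item \ref{B1}. For $n\le2p+1$ we use item \ref{B2} instead, and note that each of the $q$ factors in the product is $2+O(1/d)$.
\end{proof}

\begin{ex}[Linear presentations]
For $p=1$ and $d\ge n-2$, Theorem \ref{thm:A} gives linearly presented $\mm$-primary ideals with $2^{n-2}(2d+3-n)$ generators. In four variables this number is $4d$, while the bound of Theorem \ref{thm:B}, item \ref{B2}, is $4d-2+6/(d+2)$. Hence
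\[
4d-1\le\mu(3,1,d)\le4d ,
\]
with $\mu(3,1,d)=4d$ for $d=2,3$.

We can also read off the size of the presentation matrix. Here $\dim B_t=4t$ for $t\ge1$, and Lemma \ref{lem:gr} gives the exact sequence $0\to B(-2)^2\to B(-1)^4\to\Omega_B^1\to0$. By Theorem \ref{thm:A} and \eqref{eq:poincare},
\[
\dim V_1=16d-8(d-1)-4(d+1)=4d+4 .
\]
So $I$ is presented by a $4d\times(4d+4)$ matrix of linear forms, which has constant rank $4d-1$ on $\PP^3$.
\end{ex}

\begin{ex}[Quadrics]
For $d=2$ the ideals of Theorem \ref{thm:A} have $\binom{n+2}{2}-q$ generators, and the bound of Theorem \ref{thm:B}, item \ref{B2}, is
\[
\frac{(p+1)(n+2)(n+3)}{2(p+3)}=\binom{n+2}{2}-q-\frac{q(q-1)}{p+3}.
\]
The condition $q(q-1)\le p+2$ implies $n\le2p+1$. Under this condition we get the exact value $\mu(n,p,2)=\binom{n+2}{2}-q$.
\end{ex}

Table \ref{tab:values} shows how close the two theorems are already in moderate degree.

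\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$(n,p)$ & $N(n,p,10)$ & Theorem \ref{thm:B}, item \ref{B2} & Theorem \ref{thm:A} & $\mu(\mm^{10})$\\ \hline
$(3,1)$ & $31$ & $39$ & $40$ & $286$\\
$(4,2)$ & $176$ & $215$ & $221$ & $1001$\\
$(5,2)$ & $231$ & $367$ & $402$ & $3003$\\
$(5,3)$ & $726$ & $868$ & $891$ & $3003$
\end{tabular}
\medskip
\caption{\label{tab:values} Lower and upper bounds for $\mu(n,p,10)$. Lower bounds are rounded up.}
\end{table}

\section{Virtually linear ideals}\label{sec:virtual}

Following \cite{Yang2}, we call an $\mm$-primary ideal $I$ generated in degree $d$ \emph{virtually linear for $p$ steps} if its linear strand gives an exact sequence of sheaves
\begin{equation}\label{eq:virtual}
V_p\otimes\OO_{\PP^n}(-p)\longrightarrow\cdots\longrightarrow V_1\otimes\OO_{\PP^n}(-1)\longrightarrow V_0\otimes\OO_{\PP^n}\longrightarrow\OO_{\PP^n}(d)\longrightarrow0 .
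\end{equation}
Such an ideal may have nonlinear syzygies from the first step on. We then have neither the homotopies nor the shape of the Betti table used for Theorem \ref{thm:B}. For $p=n-1$ there is a substitute: the upper part of the inverse system of $I$ can be identified with part of a torsion-free module, and this forces it to grow.

\begin{lem}\label{lem:macaulay}
Let $M$ be a finitely generated torsion-free graded $S$-module, let $U\subset M_t$ be a subspace, and let $k\ge0$. Suppose that
\[
\dim U\ge\dim S_k\qquad\text{and}\qquad\dim S_1U\le\dim S_{k+1}.
\]
Then both inequalities are equalities, and there is a homogeneous $S$-linear map $\psi:\mm^k\to M$ with $\psi(S_k)=U$.
\end{lem}

\begin{proof}
Embed $M$ in a graded free module $\bigoplus_{i=1}^rS(a_i)$. Choose a positive integer $c$ larger than every $t+1+a_i$, and then an integer $b$ larger than every $a_i+ic$. Define
\[
\phi:M\to S(b),\qquad(s_1,\ldots,s_r)\longmapsto\sum_ix_0^{ic}\,x_1^{\,b-a_i-ic}\,s_i .
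\]
On $M_t$ and on $M_{t+1}$, the exponents of $x_0$ in the $i$-th summand lie in the interval $[ic,(i+1)c)$. So $\phi$ is injective in these two degrees. Set $D=t+b$ and $U'=\phi(U)\subset S_D$. Then $\dim U'=\dim U$ and $\dim S_1U'=\dim S_1U$. In particular $D\ge k$.

By Macaulay's theorem \cite{Macaulay}, among the subspaces of $S_D$ of a given dimension, the lexicographic segment has the smallest product with $S_1$. The segment of dimension $\dim S_k$ is $x_0^{D-k}S_k$, and its product with $S_1$ is $x_0^{D-k}S_{k+1}$. A longer segment contains a monomial $w$ not divisible by $x_0^{D-k}$, so its product with $S_1$ contains the further monomial $wx_n$. This forces $\dim U=\dim S_k$ and $\dim S_1U=\dim S_{k+1}$.

By Gotzmann's persistence theorem \cite{Gotzmann}, the ideals generated by $U'$ and by $x_0^{D-k}S_k$ now have the same Hilbert function. Thus $U'$ defines a subscheme of $\PP^n$ with the Hilbert polynomial of a hypersurface of degree $D-k$. The greatest common divisor $g$ of the elements of $U'$ therefore has degree $D-k$, and $U'=gS_k$ by dimension.

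For $s\in S_k$, let $\psi(s)$ be the element of $U$ with $\phi(\psi(s))=gs$. Since $\phi$ is injective on $M_{t+1}$, the map $\psi$ respects the linear relations among the generators of $\mm^k$. These generate all the relations, so $\psi$ extends to $\mm^k$.
\end{proof}

\begin{thm}\label{thm:C}
Assume $p\le n-1$, and let $I$ be virtually linear for $p$ steps. Then
\[
\mu(I)\ge\binom{d+p}{p}+\binom{d+p-1}{p}.
\]
For $p=n-1$ this is the bound $N(n,n-1,d)$. In this case equality holds if and only if $S/I$ is Gorenstein with socle degree $2d-2$, and then $I$ is linear for $n-1$ steps.
\end{thm}

\begin{proof}
To prove the inequality we use only the existence of an exact sequence of the shape \eqref{eq:virtual}, with $I$ generated by the image of $V_0$ in $S_d$. Such a sequence is locally split, so it stays exact on any linear subspace of dimension $p+1$. We may thus assume $n=p+1$.

Let $E$ be the kernel of the leftmost map in \eqref{eq:virtual}. It is a vector bundle, and we have the exact sequence
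\[
0\to E\to V_{n-1}\otimes\OO_{\PP^n}(-n+1)\to\cdots\to V_0\otimes\OO_{\PP^n}\to\OO_{\PP^n}(d)\to0 .
\]
After a twist by $t\ge-1$, every term to the right of $E(t)$ is a sum of line bundles of degree at least $-n$, and so has no higher cohomology. Hence
\[
\HH^n(E(t))\simeq\coker(V_0\otimes S_t\to S_{d+t})=A_{d+t}\qquad\text{for } t\ge-1 .
\]
Let $M=\bigoplus_j\HH^0(E^*(j))$, which is a finitely generated torsion-free $S$-module. Serre duality gives isomorphisms
\begin{equation}\label{eq:serre}
M_{-n-1-t}\simeq A_{d+t}^*\qquad\text{for } t\ge-1,
\end{equation}
compatible with multiplication by linear forms.

Take $U=M_{-n-1}\simeq A_d^*$. Then $S_1U$ is contained in $M_{-n}\simeq A_{d-1}^*$, which has dimension $\dim S_{d-1}$. Lemma \ref{lem:macaulay}, with $k=d-2$, rules out $\dim U>\dim S_{d-2}$. Therefore
\[
\mu(I)=\dim S_d-\dim A_d\ge\dim S_d-\dim S_{d-2}=\binom{d+n-1}{n-1}+\binom{d+n-2}{n-1},
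\]
which is the required inequality.

Now let $p=n-1$. If $A$ is Gorenstein with socle degree $2d-2$, then $\dim A_d=\dim A_{d-2}=\dim S_{d-2}$, so equality holds. Conversely, suppose that $\dim U=\dim S_{d-2}$. By Lemma \ref{lem:macaulay} we have $S_1U=M_{-n}$, and there is a map $\psi:\mm^{d-2}\to M$ with $\psi(S_{d-2})=U$. The sheaf associated with $\mm^{d-2}$ is $\OO_{\PP^n}$, so $\psi$ is multiplication by a section $\sigma\in M_{-n-1-(d-2)}$. By \eqref{eq:serre}, we may view $\sigma$ as a nonzero linear form on $S_{2d-2}$, vanishing on $I_{2d-2}$ and satisfying
\[
S_{d-2}\,\sigma=A_d^*,\qquad S_{d-1}\,\sigma=S_{d-1}^* .
\]
Let $I'\supset I$ be the annihilator of this linear form in the graded dual of $S$. Then $S/I'$ is Gorenstein with socle degree $2d-2$, and the two equalities say that $I'_d=I_d$ and $I'_{d-1}=0$.

For $1\le i\le n$, the space $\Tor_i^S(S/I',\C)$ thus lies in degrees $\ge d+i-1$. The resolution of $S/I'$ is self-dual, with last term $S(-2d-n+1)$, so the same space lies in degrees at most $(2d+n-1)-(d+n-i)=d+i-1$. Hence $I'$ is generated in degree $d$ and is linear for $n-1$ steps. As $I'_d=I_d$, we conclude that $I=I'$.
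\end{proof}

\begin{cor}
Yang's conjecture holds for $n\le3$: every ideal in at most four variables that is virtually linear for $p$ steps has at least $N(n,p,d)$ generators.
\end{cor}

\begin{proof}
The case $p=1$ is proved in \cite{Yang2}, and $p=n-1$ is Theorem \ref{thm:C}. For $p=n$, Lemma \ref{lem:chase} applied to \eqref{eq:virtual} gives $V=S_d$.
\end{proof}

\section{Comparison with other bounds and constructions}\label{sec:comparison}

We start with the constructions. By a theorem of Hochster and Laksov \cite{HL}, a general subspace $V\subset S_d$ has no linear syzygy unless $(n+1)\dim V>\dim S_{d+1}$. So general forms give linearly presented ideals only when there are on the order of $d^n$ of them. The Sierpi\'nski ideals of \cite{DE} do much better: they are linearly presented, with $(n+1)^r$ generators of degree $d=2^r-1$. This is a growth of order $d^{\log_2(n+1)}$, where Theorem \ref{thm:A} gives order $d$.

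For $p=1$, linear growth was known in the virtual sense. There is an $\mathrm{SL}_2$-invariant ideal with $nd+1=N(n,1,d)$ generators that is virtually linearly presented, by \cite{BFL22}, but it is not linearly presented in general; see \cite[\S1]{Yang2}. In four variables, then, a virtually linear presentation needs $3d+1$ generators, while a linear presentation needs at least $4d-1$.

As for lower bounds, the case $p=n-1$ of Theorem \ref{thm:B}, with the description of equality, is \cite[Proposition 11.1]{EHU}. Theorem \ref{thm:C} extends it to virtually linear ideals. For arbitrary $p$, the bound
\[
\mu(I)\ge\binom{d+p}{p}+(n-p)(p+1)
\]
was proved in \cite{EHU}, and in \cite{Yang2} under the virtual hypothesis. Its leading term in $d$ is $d^p/p!$. For $p<n$, Theorem \ref{thm:C} doubles this term under the virtual hypothesis. For ideals that are linear for $p$ steps, Theorem \ref{thm:B} multiplies it by $n-p+1$, and by the optimal factor $2^{n-p}$ when $n\le2p+1$. In this range the bound \eqref{eq:N} is attained by such ideals only in the two cases where this was already known.

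\begin{prop}
Assume $n\le2p+1$. Then $\mu(n,p,d)=N(n,p,d)$ if and only if $p\ge n-1$.
\end{prop}

\begin{proof}
For $q\le1$ the ideals of Theorem \ref{thm:A} have exactly $N(n,p,d)$ generators. For $q\ge2$, write the two bounds of Theorem \ref{thm:B} as
\[
N(n,p,d)=\binom{d+p}{p}\prod_{l=0}^{q-1}\Big(1+\frac{d}{d+p+ld}\Big)\qquad\text{and}\qquad\binom{d+p}{p}\prod_{l=0}^{q-1}\Big(1+\frac{d}{d+p+l}\Big).
\]
Since $d\ge2$, the factors with $l\ge1$ are strictly larger in the second product.
\end{proof}

For $n>2p+1$, Corollary \ref{cor:main} places every limit point of $p!\,\mu(n,p,d)/d^p$ between $n-p+1$ and $2^{n-p}$. We do not know whether complete intersections of quadrics remain asymptotically optimal in this range. The first undecided case is that of linear presentations in five variables.

\end{document}
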